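\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title[Rates for rational approximation of semigroups]{A short proof of the sharp rates for rational approximation of holomorphic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Batty, Gomilko and Tomilov used their $\mathcal H$-calculus to find the optimal rates for rational approximations of bounded holomorphic semigroups on Banach spaces. We derive their theorem from Cauchy's formula and pointwise scalar bounds. The proof covers the whole range of smoothness at once, with a constant which is uniform over that range and linear in the sectoriality constant. A single diagonal operator shows that the rates are optimal.
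\end{abstract}

\maketitle

\section{Introduction}

Rational functions of operators appear whenever a parabolic equation is discretised in time by a one-step method. Consider the Cauchy problem
\[
x'(t)=-Ax(t),\qquad t>0,\quad x(0)=x_0,
\]
on a Banach space $X$, where $A$ is sectorial of angle less than $\pi/2$. After $n$ equal steps such a method replaces the solution $e^{-tA}x_0$ by $r^n(tA/n)x_0$ for some rational function $r$. One wishes to know how the error depends on $n$ and on the smoothness of $x_0$.

The answer involves the behaviour of $r$ on a sector, at zero and at infinity. For $\psi\in(0,\pi/2]$, one calls $r$ \emph{$\mathcal A(\psi)$-stable} if $|r|\le1$ on $\Sigma_\psi:=\{z\ne0:|\arg z|<\psi\}$, and an \emph{approximation of order $q\in\N$} if
\begin{equation}\label{zero}
r(z)=e^{-z}+\mathrm O(|z|^{q+1}),\qquad z\to0.
\end{equation}
A function with both properties is non-constant and finite at infinity, so that
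\begin{equation}\label{infinity}
r(z)=r(\infty)-az^{-m}+\mathrm O(|z|^{-m-1}),\qquad z\to\infty,
\end{equation}
for some $a\ne0$ and $m\in\N$. Following \cite{BGT}, we then call $r$ \emph{$\mathcal A(\psi,m)$-stable}.

In the classical theory the error is $\mathrm O(n^{-q})$ in operator norm if $|r(\infty)|<1$, and $\mathrm O(n^{-s})$ on $\dom(A^s)$, $0\le s\le q$, if $|r(\infty)|=1$. These bounds go back to Le Roux \cite{Roux} and to Brenner and Thom\'ee \cite{BT}. They were developed in \cite{LTW} and \cite{CLPT}, and they can be found in \cite[Chapter 9]{Thomee} and \cite[Section 9.2]{Haase}. Batty, Gomilko and Tomilov \cite[Theorem 5.1]{BGT} improved the second bound to
\begin{equation}\label{rate}
\|e^{-tA}x-r^n(tA/n)x\|\le \frac{CM_\theta(A)t^s}{n^{\min\{(1+1/m)s,\,q\}}}\|A^sx\|,\qquad 0\le s\le q+1,
\end{equation}
and obtained the same estimate with denominator $n^q$ when $|r(\infty)|<1$. Here $M_\theta(A)$ is the sectoriality constant defined below, and $C$ depends on neither $A$ nor $s$. Some gain over the classical rate had been observed earlier. The Crank--Nicolson scheme converges at the rate $n^{-2}$ on $\dom(A)$ by \cite[Theorem 4.8]{BBV}, where this is proved directly and is attributed to a more general result of Hansbo \cite[Theorem 2.1]{Hansbo}.

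The only proof of the full theorem known to us is that of \cite{BGT}. It relies on the $\mathcal H$-calculus, built in \cite{BGTcalc} from Hardy--Sobolev algebras on sectors. To apply that calculus one needs sharp $L^1$-estimates for the derivative of $z^{-s}(e^{-z}-r^n(z/n))$, which in turn require a refined expansion of the error near zero. One then compares two functional calculi for $A+\ep$ and lets $\ep\to0$.

Our aim is to prove the theorem, stated below as Theorem \ref{main}, without any of these steps. A direct estimate of the Riesz--Dunford integral of $z^{-s}(e^{-z}-r^n(z/n))$ over the boundary of a sector does not suffice, since the resulting constant blows up at $s=0$ and at $s=q+1$. We therefore leave the fractional power with the resolvent. For an integer $k\ge1$ with $k-1\le s\le k$, the function
\[
u(z)=z^{-k}A^k(z-A)^{-1}x
\]
has no branch cut, and the Schwarz lemma gives $\|u(z)\|\le 6M_\theta(A)|z|^{-s-1}\|A^sx\|$ outside the sector. So $u$ can be integrated along a contour which bypasses zero and infinity on circular arcs. For unit step size their radii are of order $1/n$ and $n^{1/m}$, and they produce the two exponents in \eqref{rate}. The scalar integrals which remain contain no derivatives and do not depend on $s$.

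The ingredients are classical. The contour, its radii and the pointwise bounds for $r$ come from the stability proof of Crouzeix, Larsson, Piskarev and Thom\'ee \cite{CLPT}; see also \cite[Chapter 9]{Thomee} and the related work of Palencia \cite{Palencia}. Removing the first terms of the expansion of the resolvent, which is how $u$ arises, is a familiar way to exploit smooth data. Our contribution is to observe that these devices, combined with Lemma \ref{frac}, yield the whole theorem. We prove all the estimates that we use. The last section shortens the proof of optimality in \cite{BGT} as well. Variable step sizes, which are a separate topic of \cite{BGT}, are not considered here.

\subsection*{Conventions and notation}
Banach spaces are complex and non-zero, and $R(z,A):=(z-A)^{-1}$. We take $\arg z\in(-\pi,\pi]$ and put $\Omega_\theta:=\{z\ne0:|\arg z|\ge\theta\}$. A closed operator $A$ belongs to $\Sect(\varphi)$ if $\sigma(A)\subset\{0\}\cup\{z:|\arg z|\le\varphi\}$ and
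\[
M_\theta(A):=\sup_{z\in\Omega_\theta}\|zR(z,A)\|<\infty,\qquad \theta\in(\varphi,\pi).
\]
We do not require $A$ to be injective or densely defined. Clearly $M_\theta(tA)=M_\theta(A)$ for $t>0$. Also $M_\theta(A)\ge1$, because $\lambda(\lambda+A)^{-1}y\to y$ as $\lambda\to\infty$ for $y\in\dom(A)$.

Throughout, $0\le\varphi<\theta<\psi\le\pi/2$. The letter $C$ stands for positive constants, not always the same, which depend only on $r$ and $\theta$.

\section{The Riesz--Dunford calculus and fractional powers}\label{calculus}

Let $A\in\Sect(\varphi)$ and $M:=M_\theta(A)$. We need the following standard facts about fractional powers; see \cite[Section 3.1]{Haase}. For $\alpha,\beta\ge0$ and $t>0$ one has $A^{\alpha+\beta}=A^\alpha A^\beta$ and $(tA)^\alpha=t^\alpha A^\alpha$, where $A^0=I$. The powers commute with the resolvent of $A$. Finally, Balakrishnan's formula states that
\begin{equation}\label{balak}
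A^\alpha y=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\lambda^{\alpha-1}A(\lambda+A)^{-1}y\,d\lambda,\qquad y\in\dom(A),\quad 0<\alpha<1.
\end{equation}

With an unspecified constant, the next bound is a well-known consequence of the moment inequality. We need the constant to be linear in $M$ and independent of $\alpha$.

\begin{lemma}\label{frac}
If $\alpha\in[0,1]$ and $z\in\Omega_\theta$, then $\|A^\alpha R(z,A)\|\le 6M|z|^{\alpha-1}$.
\end{lemma}

\begin{proof}
The function $G(z):=zR(z,A)=I+AR(z,A)$ is bounded by $M$ on $\Omega_\theta$, which settles the cases $\alpha=0$ and $\alpha=1$. For $\lambda>0$ the resolvent identity gives
\[
(z+\lambda)A(\lambda+A)^{-1}R(z,A)=G(z)-G(-\lambda).
\]
The right-hand side has norm at most $2M$. On the disc $|z+\lambda|<\lambda$, which lies in $\Omega_\theta$, the Schwarz lemma improves this to $2M|z+\lambda|/\lambda$. Since $\lambda+|z|\le2\lambda+|z+\lambda|$, it follows that
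\[
\|A(\lambda+A)^{-1}R(z,A)\|\le\frac{2M}{\max\{\lambda,|z+\lambda|\}}\le\frac{6M}{\lambda+|z|},\qquad z\in\Omega_\theta.
\]
For $0<\alpha<1$, \eqref{balak} now yields
\[
\|A^\alpha R(z,A)\|\le 6M\,\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{\lambda^{\alpha-1}}{\lambda+|z|}\,d\lambda=6M|z|^{\alpha-1}.\qedhere
\]
\end{proof}

For $b>0$, let $\gamma_b$ be the path in $\Omega_\theta$ which runs radially from $e^{i\theta}$ to $be^{i\theta}$, then along the circle $|z|=b$ through $-b$ to $be^{-i\theta}$, and then radially to $e^{-i\theta}$. Let $\gamma_\infty$ run radially from $e^{i\theta}$ to infinity, and return radially from infinity to $e^{-i\theta}$.

Let $0<\ep<1<N<\infty$. Then $\gamma_\ep-\gamma_\infty$ is the usual contour defining the holomorphic semigroup, and $\gamma_\ep-\gamma_N$ is the clockwise boundary of
\[
K_{\ep,N}:=\{z:\ep<|z|<N,\ |\arg z|>\theta\}.
\]
So if $t>0$, and $f$ is a rational function which is finite at infinity and has all its poles in $K_{\ep,N}$, then
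\begin{align}
e^{-tA}&=\frac1{2\pi i}\int_{\gamma_\ep-\gamma_\infty}e^{-tz}R(z,A)\,dz,\label{expA}\\
f(A)&=f(\infty)I+\frac1{2\pi i}\int_{\gamma_\ep-\gamma_N}f(z)R(z,A)\,dz;\label{fA}
\end{align}
see \cite[Chapter 2]{Lunardi} and \cite[Section VII.9]{DS}.

\begin{lemma}\label{formula}
Let $t$ and $f$ be as above, and suppose that $f(z)=e^{-tz}+\mathrm O(|z|^k)$ as $z\to0$, where $k\in\N$. Let $x\in\dom(A^{k-1})$ and $u(z):=z^{-k}A^kR(z,A)x$. Then
\begin{multline*}
2\pi i\,\big(e^{-tA}x-f(A)x\big)=\int_{\gamma_\ep}\big(e^{-tz}-f(z)\big)u(z)\,dz\\
-\int_{\gamma_\infty}e^{-tz}u(z)\,dz+\int_{\gamma_N}f(z)u(z)\,dz.
\end{multline*}
\end{lemma}

\begin{proof}
Iterating $R(z,A)=z^{-1}I+z^{-1}AR(z,A)$, we get
\[
u(z)=R(z,A)x-\sum_{j=0}^{k-1}z^{-j-1}A^jx.
\]
Let $p$ be the common Taylor polynomial of $e^{-tz}$ and $f$ at zero, of degree $k-1$. By \eqref{expA}, \eqref{fA} and the residue theorem,
\begin{align*}
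\frac1{2\pi i}\int_{\gamma_\ep-\gamma_\infty}e^{-tz}u(z)\,dz&=e^{-tA}x-p(A)x,\\
\frac1{2\pi i}\int_{\gamma_\ep-\gamma_N}f(z)u(z)\,dz&=f(A)x-p(A)x.
\end{align*}
In both lines $p(A)x$ comes from the residues at zero. In the second line $f(z)/z$ also has the residue $-f(\infty)$ at infinity, and this cancels the constant term in \eqref{fA}. It remains to subtract the second line from the first.
\end{proof}

\section{Scalar estimates for rational approximations}\label{scalar}

Let $r$ be an $\mathcal A(\psi,m)$-stable rational approximation of order $q$. Being bounded on $\Sigma_\psi$, it has no poles in $\overline\Sigma_\psi$. We begin with a known bound; compare \cite[Chapter 9]{Thomee} and \cite[Lemma 3.9]{BGT}.

\begin{lemma}\label{rays}
There exists $c\in(0,\cos\theta]$, depending only on $r$ and $\theta$, such that
\[
|r(z)|\le\exp\big(-c\min\{|z|,|z|^{-m}\}\big),\qquad \arg z=\pm\theta.
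\]
\end{lemma}

\begin{proof}
Since $1-y\le e^{-y}$, it suffices to show that
\[
h(z):=\frac{1-|r(z)|}{\min\{|z|,|z|^{-m}\}}
\]
has a positive infimum on the two rays. There $h$ is continuous, it is positive by the maximum principle, and it tends to $\cos\theta$ at zero by \eqref{zero}. If $|r(\infty)|<1$, then $h(z)\to\infty$ as $z\to\infty$. If $|r(\infty)|=1$, put $w(\zeta):=a\zeta^{-m}/r(\infty)$. By \eqref{infinity},
\[
\lim_{\tau\to\infty}\tau^m\big(1-|r(\tau\zeta)|\big)=\re w(\zeta),\qquad\zeta\in\Sigma_\psi.
\]
Hence $\re w\ge0$ on $\Sigma_\psi$, and so $\re w>0$ there by the open mapping theorem. Thus $h$ has the positive limits $\re w(e^{\pm i\theta})$ at infinity.
\end{proof}

Fix $\rho\in(0,1)$ so small that the poles of $r$ lie in $\{\rho<|z|<1/\rho\}$. If $|r(\infty)|<1$, we also require that $\sup_{|z|\ge1/\rho}|r(z)|<1$. For $n\in\N$ put
\begin{equation}\label{radii}
\ep:=\rho/n,\qquad N:=n^{1/m}/\rho,
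\end{equation}
so that the poles of $r$ lie in $K_{\ep,N}$. Define
\begin{align*}
I_n&:=\int_{\gamma_\ep}|e^{-nz}-r^n(z)|\,\frac{|dz|}{|z|}+\int_{\gamma_\infty}|e^{-nz}|\,\frac{|dz|}{|z|},\\
J_n&:=\int_{\gamma_N}|r(z)|^n\Big(\frac N{|z|}\Big)^{q+1}\frac{|dz|}{|z|}.
\end{align*}

\begin{lemma}\label{integrals}
For all $n\in\N$ we have $I_n\le Cn^{-q}$ and $J_n\le C$. If $|r(\infty)|<1$, then $J_n\le Cn^{-q}$.
\end{lemma}

\begin{proof}
Note that each circular arc has measure less than $2\pi$ with respect to $|dz|/|z|$.

All the paths $\gamma_\ep$ lie in the compact set $\{|z|\le\rho\}\cup\{z\in\overline\Sigma_\theta:|z|\le1\}$, which contains no poles of $r$. Factorising the difference of $n$th powers and using \eqref{zero}, we obtain
\[
|e^{-nz}-r^n(z)|\le Cn|z|^{q+1}\max\{|e^{-z}|,|r(z)|\}^{n-1},\qquad z\in\gamma_\ep.
\]
The maximum is at most $1+C/n$ on the arc, and at most $e^{-c|z|}$ on the radial segments by Lemma \ref{rays}. Therefore
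\[
I_n\le Cn\ep^{q+1}+Cn\int_0^1\tau^qe^{-cn\tau}\,d\tau+2\int_1^\infty e^{-cn\tau}\,d\tau\le Cn^{-q}.
\]

On the arc of $\gamma_N$, \eqref{infinity} gives $|r(z)|\le1+CN^{-m}\le 1+C/n$. Applying Lemma \ref{rays} on the radial segments and substituting $v=N/|z|$, we find that
\[
J_n\le C+2\int_1^\infty v^qe^{-c(\rho v)^m}\,dv\le C.
\]

Finally, let $|r(\infty)|<1$. By Lemma \ref{rays} and the choice of $\rho$, there exists $\kappa<1$, independent of $n$, such that $|r|\le\kappa$ on $\gamma_N$. Hence
\[
J_n\le\kappa^nN^{q+1}(2\pi+2\log N)\le Cn^{-q}.\qedhere
\]
\end{proof}

\section{Rates for semigroup approximations}\label{rates}

We can now prove \cite[Theorem 5.1]{BGT}.

\begin{thm}\label{main}
Let $r$ be an $\mathcal A(\psi,m)$-stable rational approximation of order $q$, and let $\theta\in(0,\psi)$. There is a constant $C=C(r,\theta)$ such that the following estimates hold whenever $A\in\Sect(\varphi)$ with $\varphi\in[0,\theta)$, $s\in[0,q+1]$, $x\in\dom(A^s)$, $t>0$ and $n\in\N$.
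\begin{enumerate}[\rm(i)]
\item If $|r(\infty)|=1$ and $\delta_s:=\min\{(1+1/m)s,\,q\}$, then
\[
\|e^{-tA}x-r^n(tA/n)x\|\le\frac{CM_\theta(A)t^s}{n^{\delta_s}}\|A^sx\|.
\]
\item If $|r(\infty)|<1$, then
\[
\|e^{-tA}x-r^n(tA/n)x\|\le\frac{CM_\theta(A)t^s}{n^{q}}\|A^sx\|.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $B:=tA/n$ and $M:=M_\theta(B)=M_\theta(A)$. Choose $k\in\{1,\dots,q+1\}$ with $k-1\le s\le k$. Then $x\in\dom(B^{k-1})$, and by Lemma \ref{frac} the function
\[
u(z):=z^{-k}B^kR(z,B)x=z^{-k}B^{k-s}R(z,B)B^sx
\]
satisfies
\[
\|u(z)\|\le6M|z|^{-s-1}\|B^sx\|,\qquad z\in\Omega_\theta.
\]
Since $k\le q+1$, we have $r^n(z)=e^{-nz}+\mathrm O(|z|^k)$ as $z\to0$. So Lemma \ref{formula} applies with $B$, $n$, $r^n$ in place of $A$, $t$, $f$, and with the radii \eqref{radii}. On $\gamma_\ep$ and $\gamma_\infty$ we have $|z|^{-s}\le\ep^{-s}$, while on $\gamma_N$ we have $|z|^{-s}\le N^{-s}(N/|z|)^{q+1}$. As $6<2\pi$ and $B^s=(t/n)^sA^s$, it follows that
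\begin{align*}
\|e^{-nB}x-r^n(B)x\|&\le M\big(\ep^{-s}I_n+N^{-s}J_n\big)\|B^sx\|\\
&\le M\big(\rho^{-q-1}I_n+n^{-(1+1/m)s}J_n\big)\,t^s\|A^sx\|.
\end{align*}
Lemma \ref{integrals} now gives both (i) and (ii).
\end{proof}

The diagonal Pad\'e approximations are $\mathcal A(\pi/2)$-stable, so the next statement includes \cite[Corollary 5.3]{BGT}.

\begin{cor}
If $\psi=\pi/2$, then Theorem \ref{main}{\rm(i)} holds with $\delta_s=\min\{2s,q\}$.
\end{cor}

\begin{proof}
The proof of Lemma \ref{rays} shows that $\zeta\mapsto a\zeta^{-m}/r(\infty)$ maps the right half-plane into itself. This forces $m=1$.
\end{proof}

\section{Optimality of the rates}\label{optimal}

The rates in Theorem \ref{main} were shown to be optimal in \cite[Example 7.1 and Theorem 7.3]{BGT}. Part (i) below is the scalar example given there. For part (ii), \cite{BGT} uses a $c_0$-sum of operators built from fractional powers of the generator of the shift semigroup on $L^1(0,\infty)$. We keep the $c_0$-sum, but one-dimensional summands are enough.

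Let $X=c_0$, and let $Ax:=(jx_j)_{j\ge1}$ with maximal domain. Then $A\in\Sect(0)$, and hence $A\in\Sect(\varphi)$ for every $\varphi$. The operators $A^s$, $e^{-A}$ and $r(A/n)$ multiply the $j$th coordinate by $j^s$, $e^{-j}$ and $r(j/n)$, respectively.

\begin{prop}
Let $r$ be an $\mathcal A(\psi,m)$-stable rational approximation of order $q$, and let $s\ge0$.
\begin{enumerate}[\rm(i)]
\item If $r$ is not of order $q+1$, then there exists $x\in\dom(A^s)$ such that
\[
\lim_{n\to\infty}n^q\|e^{-A}x-r^n(A/n)x\|>0.
\]
\item If $|r(\infty)|=1$ and $(\alpha_n)$ is a positive sequence tending to zero, then there exists $x\in\dom(A^s)$ such that
\[
\|e^{-A}x-r^n(A/n)x\|\ge\alpha_nn^{-(1+1/m)s},\qquad n\in\N.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Near zero, $e^zr(z)=1+dz^{q+1}+\mathrm O(|z|^{q+2})$ with $d\ne0$. Hence $n^q(r^n(1/n)-e^{-1})\to d/e$, and we may take $x=(1,0,0,\dots)$.

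(ii) By \eqref{infinity} there exists $L\ge2$ such that $|r(\tau)|\ge1-\frac12(L/\tau)^m$ for $\tau\ge L$. The integers $j_n:=\lceil Ln^{1+1/m}\rceil$ are distinct, and Bernoulli's inequality gives
\[
|e^{-j_n}-r^n(j_n/n)|\ge\Big(1-\frac1{2n}\Big)^n-e^{-2}\ge\frac14.
\]
Let $x_{j_n}:=4\alpha_nn^{-(1+1/m)s}$, and let the other coordinates of $x$ vanish. Then $j_n^sx_{j_n}\le4(L+1)^s\alpha_n\to0$, so $x\in\dom(A^s)$. The $j_n$th coordinate of $e^{-A}x-r^n(A/n)x$ provides the required bound.
\end{proof}

\end{document}
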